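\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{bthm}{Theorem}
\newtheorem{bcor}[bthm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dv}{\operatorname{div}}

\title{A surface of general type with $T_X(2)$ Ulrich}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a smooth surface $X\subset\PP^{23}$ such that $T_X(2)$ is an Ulrich vector bundle, settling a case left open by Lopez and Raychaudhury. The surface is given by explicit equations and is embedded by its bicanonical system. It has $K_X^2=20$, $p_g=3$, $q=0$, and all cohomology groups of its tangent bundle vanish.
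\end{abstract}

\maketitle

\section{Introduction}

A vector bundle $\mathcal E$ on a smooth irreducible $n$-dimensional variety $X\subseteq\PP^N$ is called Ulrich when the twists $\mathcal E(-1),\dots,\mathcal E(-n)$ have no cohomology (see \cite{es,be}). Such bundles are hard to produce, and by recent work of Anghel \cite{an} some embedded surfaces of general type have none. At the other extreme are the varieties on which a twist $T_X(k)$ of the tangent bundle is already Ulrich. One would like to know for which pairs $(n,k)$ they exist.

In dimension $n\ge2$ one has $k\ge0$, and the first two values of $k$ are understood. For $k=0$ there is only the Veronese surface, by Benedetti, Montero, Prieto Monta\~nez and Troncoso \cite{bmpt}. For $k=1$ there is only the quintic Del Pezzo surface embedded by $-2K_X$, by Lopez and Raychaudhury \cite[Thm.~3]{lr}. The latter authors also proved that $k=2$ occurs on curves \cite[Ex.~5.2]{lr} and never in dimension at least four \cite[Thm.~4]{lr}. On a surface, they showed that $k=2$ forces $X$ to be minimal of general type, regular and infinitesimally rigid, with $K_X^2=5\chi(\OO_X)$ \cite[Lemma 6.1, Prop.~6.2]{lr}. They left the existence of such a surface open. We answer this question.

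\begin{bthm}\label{main}
There is a smooth irreducible surface $X\subset\PP^{23}$ of degree $80$ such that $T_X(2)$ is an Ulrich vector bundle.
\end{bthm}

Together with the results just quoted, this gives

\begin{bcor}
Let $n\ne3$ be a positive integer. A smooth $n$-dimensional variety $X\subseteq\PP^N$ with $T_X(2)$ Ulrich exists if and only if $n\le2$.
\end{bcor}

The difficulty is that the surface has to lie at the edge of the geography of rigid surfaces. The Chern slope $c_1^2/c_2$ of a rigid surface of general type belongs to $[\frac57,3]$, and the equality $K_X^2=5\chi(\OO_X)$ means that it is exactly $\frac57$. By contrast, all the infinitesimally rigid surfaces in the list of Stover and Urz\'ua \cite[\S1]{su}, which builds on \cite{bc2}, have slope at least $2$.

Our example can be written down completely. Set
\begin{equation}\label{data}
b=3+2\sqrt2,\qquad c=3+\sqrt2,\qquad P(t)=(t-1)(t-b),
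\end{equation}
and let $W\subset\PP^3$ be the cubic surface with affine equation
\begin{equation}\label{cubic}
2xyz=(x+y+z-c)^2.
\end{equation}

\begin{bthm}\label{explicit}
The field
\[
\C(W)\Big(\sqrt{yP(y)P(z)},\ \sqrt{zP(z)P(x)}\Big)
\]
is the function field of a smooth projective surface $X$ such that:
\begin{itemize}
\item[(i)] $K_X^2=20$, $p_g(X)=3$ and $q(X)=0$.
\item[(ii)] $2K_X$ is very ample.
\item[(iii)] $H^i(T_X)=0$ for every $i\ge0$.
\end{itemize}
\end{bthm}

Theorem \ref{main} follows from this by Serre duality. The constants \eqref{data} are chosen so that $W$ passes through seven of the eight vertices of the cube $\{1,b\}^3$. The faces of the cube cut six conics on $W$, which belong to the branch locus of $X\to W$. The cubic and the conics move with seven parameters, and the seven triple points use up all of them. The same points also kill all sections of $\Omega^1_X(K_X)$.

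The method has a long history. Lowering $K^2$ through triple points of the branch locus of a $(\Z/2)^2$-cover goes back to Burniat, and the general theory of these covers is due to Catanese \cite{ca} and Pardini \cite{pa}. Such covers of nodal cubics describe Inoue surfaces \cite{mp} and tertiary Burniat surfaces \cite{np}. The cohomology of their tangent bundles was studied by means of logarithmic forms by Bauer and Catanese, see for instance \cite{bc1}. Those surfaces have $p_g=0$ and are not rigid. Our contribution is the branch configuration above, with the proofs of (ii) and (iii). No computer calculation is needed.

We do not obtain a full classification. In particular we do not list all surfaces with $T_X(2)$ Ulrich, we do not decide the case of threefolds, and we do not treat $k\ge3$.

\section{Notation}

The ground field is $\C$. Indices $i,j,l$ range over $\{1,2,3\}$ and are read modulo $3$, except when they denote cohomological degrees.

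\begin{notation}
We keep \eqref{data} and \eqref{cubic}, and we use the following symbols.
\begin{itemize}
\item $(x_1,x_2,x_3)=(x,y,z)$ are affine coordinates, and $w=0$ is the plane at infinity.
\item $\lambda=x+y+z-c$ and $f=2xyz-\lambda^2$.
\item $G_i\subset W$ is the line $\{x_i=w=0\}$, and $G=G_1+G_2+G_3$ is the section at infinity.
\item $\ell_i\subset W$ is the line $\{x_i=\lambda=0\}$.
\item $h$ is the hyperplane class of $W$, and $F_i=h-G_i$.
\item $q_1=(c,0,0)$, $q_2=(0,c,0)$, $q_3=(0,0,c)$.
\item $\Sigma=\{1,b\}^3\setminus\{(b,b,b)\}$.
\item For $t\in\{1,b\}$, $C_{i,t}\in|F_i|$ is the conic $\{x_i=t\}$ on $W$, and $C_i=C_{i,1}+C_{i,b}$.
\end{itemize}
On a blow-up of $W$, the symbols $h$ and $F_i$ denote pull-backs, while curves keep their names for their strict transforms.
\end{notation}

\section{Generalities on surfaces and bidouble covers}

We first reduce the Ulrich condition to a single vanishing.

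\begin{lemma}\label{red}
Let $X$ be a smooth projective surface with $p_g(X)>0$, $K_X^2=5\chi(\OO_X)$ and $H^0(\Omega^1_X(K_X))=0$. Then:
\begin{itemize}
\item[(i)] $q(X)=0$ and $H^i(T_X)=0$ for every $i$.
\item[(ii)] If $H=2K_X$ is very ample, then $T_X(2H)$ is Ulrich for $(X,H)$.
\end{itemize}
\end{lemma}

\begin{proof}
A nonzero $2$-form gives inclusions $T_X\cong\Omega^1_X(-K_X)\subseteq\Omega^1_X\subseteq\Omega^1_X(K_X)$. Hence $h^0(T_X)=q(X)=0$. Serre duality gives $h^2(T_X)=0$. Since $\chi(T_X)=2K_X^2-10\chi(\OO_X)=0$, also $h^1(T_X)=0$. This is (i).

The bundle $T_X(H)\cong\Omega^1_X(K_X)$ is the Serre dual of $T_X$. So neither $T_X(H)$ nor $T_X$ has cohomology, which is (ii).
\end{proof}

The next lemma gathers standard facts from \cite[\S2]{ca} and \cite[\S\S2--4]{pa}.

\begin{lemma}\label{bid}
Let $Y$ be a smooth projective surface. Let $D=D_1+D_2+D_3$ be a reduced simple normal crossing divisor on $Y$, with each $D_i$ smooth and nonzero. Let $\varphi_i\in\C(Y)^*$ and divisors $L_i$ satisfy
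\[
\dv(\varphi_i)=D_{i+1}+D_{i+2}-2L_i,
\]
and suppose that $\varphi_1\varphi_2\varphi_3$ is a square. Let $\pi:\widetilde X\to Y$ be the normalization of $Y$ in $\C(Y)(\sqrt{\varphi_1},\sqrt{\varphi_2})$. Then:
\begin{itemize}
\item[(i)] $\widetilde X$ is smooth and $\pi$ is a $(\Z/2)^2$-cover branched on $D$. The inertia groups along $D_1,D_2,D_3$ are the three subgroups of order two.
\item[(ii)] $2K_{\widetilde X}\sim\pi^*(2K_Y+D)$.
\item[(iii)] $\chi(\OO_{\widetilde X})=4\chi(\OO_Y)+\frac12\sum_iL_i(K_Y+L_i)$.
\item[(iv)] $\pi_*\big(\Omega^1_{\widetilde X}(K_{\widetilde X})\big)\cong\Omega^1_Y(\log D)(K_Y)\oplus\bigoplus_i\Omega^1_Y(\log D_i)(K_Y+L_i)$.
\end{itemize}
\end{lemma}

Since (iv) is central for us, we recall why it holds. It can be checked in codimension one, where the cover is locally \'etale or of the form $(s,v)\mapsto(t,v)=(s^2,v)$. In the second case the invariant sections of $\Omega^1\otimes\Omega^2$ are generated by $\frac{dt}t\otimes(dt\wedge dv)$ and $dv\otimes(dt\wedge dv)$. The anti-invariant ones are generated by $\frac1s\,dt\otimes(dt\wedge dv)$ and $\frac1s\,dv\otimes(dt\wedge dv)$.

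We will use Reider's theorem \cite[Thm.~1]{re} in the following form.

\begin{lemma}\label{reider}
Let $L$ be a nef divisor with $L^2\ge10$ on a smooth projective surface $X$. If $K_X+L$ is not very ample, there is a nonzero effective divisor $\Gamma$ such that either $L\Gamma\le1$, or $L\Gamma=2$ and $\Gamma^2=0$.
\end{lemma}

\section{Six conics on a nodal cubic}

\begin{lemma}\label{conf}
The following hold.
\begin{itemize}
\item[(i)] The singular points of $W$ are $q_1,q_2,q_3$, and they are ordinary double points.
\item[(ii)] On $W$ we have $\dv(x_i)=2\ell_i-G_{i+1}-G_{i+2}$ and $\dv(\lambda)=\ell_1+\ell_2+\ell_3-G$.
\item[(iii)] $\Sigma\subset W$.
\item[(iv)] The conics $C_{i,1}$ and $C_{i,b}$ are smooth and disjoint. They avoid the singular points of $W$ and the lines $G_{i+1},G_{i+2}$.
\item[(v)] The divisor $G+C_1+C_2+C_3$ has normal crossings outside $\Sigma$. At each point of $\Sigma$ it has an ordinary triple point, with one branch on each $C_i$.
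\end{itemize}
\end{lemma}

\begin{proof}
The homogeneous equation of $W$ is $2xyz=w(x+y+z-cw)^2$. A singular point at infinity would satisfy $xy=xz=yz=x+y+z=0$, so there is none. An affine singular point satisfies $xy=xz=yz=\lambda$. If $\lambda\ne0$, this and $f=0$ give $x=y=z=2$ and $c=2$, which is false. If $\lambda=0$ we get the points $q_i$. Near $q_1$ the functions $2xy,z,\lambda$ are local coordinates on $\C^3$, so $q_1$ is an ordinary double point. By symmetry we get (i).

The planes $x_i=0$ and $\lambda=0$ cut on $W$ the divisors $2\ell_i+G_i$ and $\ell_1+\ell_2+\ell_3$. This gives (ii).

At a point of $\Sigma$ with $0$, $1$ or $2$ coordinates equal to $b$, the value of $\lambda$ is, respectively,
\begin{equation}\label{lam}
-\sqrt2,\qquad 2+\sqrt2,\qquad 4+3\sqrt2.
\end{equation}
The squares of these numbers are $2$, $2b$ and $2b^2$. This proves (iii).

The lines $G_i$ lie in the smooth locus of $W$. Hence $|F_i|$ is a base-point-free pencil and, for $i\ne j$,
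\[
G_i^2=-1,\quad G_iG_j=1,\quad F_i^2=0,\quad F_iG_i=2,\quad F_iG_j=0,\quad F_iF_j=2.
\]
The conic $C_{1,t}$ has equation $2tyz=(y+z+t-c)^2$. As $t\ne0,c$, it is smooth and contains no $q_i$. This proves (iv).

As $t\ne0,2$, the conic $C_{1,t}$ meets $G_1$ in two distinct points, hence transversally. If $(s,t)\ne(b,b)$, then $C_{1,s}$ and $C_{2,t}$ meet at $(s,t,1)$ and $(s,t,b)$, by (iii). The conics $C_{1,b}$ and $C_{2,b}$ meet where $2b^2z=(z+2b-c)^2$, that is, at $z=1$ and $z=(2b-c)^2=9b$. In each case there are two distinct points, so the intersections are transversal. The point $(b,b,9b)$ is not on $C_3$. By symmetry, (v) follows.
\end{proof}

Let $\overline Y\to W$ be the blow-up of $\Sigma$, with exceptional curves $E_p$, and set $E=\sum_{p\in\Sigma}E_p$. Let $Y\to\overline Y$ be the minimal resolution, with $(-2)$-curves $N_i$ over $q_i$, and set $N=N_1+N_2+N_3$. Then $Y$ is a smooth rational surface, and
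\begin{equation}\label{classes}
K_Y\sim E-G\sim E-h,\qquad C_i\sim2F_i-E,\qquad C_{i,1}^2=-4,\qquad C_{i,b}^2=-3.
\end{equation}
The last two equalities hold because $C_{i,1}$ contains four points of $\Sigma$ and $C_{i,b}$ contains three. Define
\begin{align*}
D_i&=C_i+G_{i+1}+N_{i+1},\\
L_i&=3G_i+G_{i+1}+2G_{i+2}-\ell_{i+1}-E,\\
\varphi_i&=x_{i+1}P(x_{i+1})P(x_{i+2}).
\end{align*}
A cyclic permutation of the coordinates induces an automorphism of $Y$ that permutes these data cyclically.

\begin{lemma}\label{build}
The data $D_i,L_i,\varphi_i$ satisfy the hypotheses of Lemma \ref{bid}. Moreover:
\begin{itemize}
\item[(i)] $D\sim5h-3E+N$.
\item[(ii)] $K_Y+L_1\sim G_1+\ell_2+N_1+N_3$.
\item[(iii)] $L_i(K_Y+L_i)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{conf}, each $D_i$ is smooth and $D$ has simple normal crossings. On $Y$ we have
\[
\dv(x_2)=2\ell_2+N_1+N_3-G_1-G_3,\qquad \dv(P(x_i))=C_i+E-2G_{i+1}-2G_{i+2}.
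\]
Therefore
\[
\dv(\varphi_1)=C_2+C_3+N_1+N_3+2\ell_2+2E-5G_1-2G_2-3G_3=D_2+D_3-2L_1.
\]
Also $\varphi_1\varphi_2\varphi_3=\frac12\big(\lambda P(x)P(y)P(z)\big)^2$ is a square.

Part (i) follows from \eqref{classes} and $F_1+F_2+F_3\sim2h$. Next, $K_Y+L_1\sim2G_1+G_3-\ell_2$, and adding $\dv(x_2)$ gives (ii).

The intersection numbers of $2G_1+G_3-\ell_2$ with $C_2,\ C_3,\ G_3,\ G_1,\ N_1,\ N_3$ are, in this order, $0,\ 2,\ 1,\ -1,\ -1,\ -1$. They add up to zero, and the sum of these six divisors is $D_2+D_3\sim2L_1$. This gives (iii).
\end{proof}

\section{The surface and its bicanonical embedding}

Let $\pi:\widetilde X\to Y$ be the cover given by Lemmas \ref{bid} and \ref{build}. Each $N_i$ is a connected component of $D$, so its reduced preimage is an \'etale double cover of $N_i\cong\PP^1$. Thus $\pi^*N_i=2(N_i'+N_i'')$, where $N_i',N_i''$ are disjoint smooth rational curves. Since $(\pi^*N_i)^2=-8$, they are $(-1)$-curves.

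From now on, $X$ is the smooth surface obtained from $\widetilde X$ by contracting these six curves. Its function field is the one in Theorem \ref{explicit}, and $\pi$ induces a finite morphism $\psi:X\to\overline Y$ of degree $4$.

\begin{lemma}\label{inv}
We have $2K_X\sim\psi^*(3h-E)$, $K_X^2=20$ and $\chi(\OO_X)=4$.
\end{lemma}

\begin{proof}
Lemmas \ref{bid}(ii) and \ref{build}(i) give $2K_{\widetilde X}\sim\pi^*(3h-E+N)$. Pushing forward to $X$ gives the first assertion, and then $K_X^2=(3h-E)^2=27-7=20$. The last assertion follows from Lemmas \ref{bid}(iii) and \ref{build}(iii).
\end{proof}

\begin{prop}\label{va}
The divisor $2K_X$ is very ample.
\end{prop}

\begin{proof}
Since $G_i$ is a branch curve, $\psi^*G_i=2R_i$ for a divisor $R_i$ on $X$. Consider the integral divisors
\[
\Lambda=R_1+R_2+R_3,\qquad \Theta=K_X-\Lambda,\qquad \Phi_i=\Lambda-R_i.
\]
They satisfy
\[
2\Lambda\sim\psi^*h,\qquad 2\Theta\sim\psi^*(2h-E),\qquad 2\Phi_i\sim\psi^*F_i,\qquad \Phi_1+\Phi_2+\Phi_3=2\Lambda.
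\]
The three quadrics $P(x_i)=0$ cut out the reduced scheme $\{1,b\}^3$ in $\PP^3$. The point $(b,b,b)$ is not on $W$, as we saw when computing $C_{1,b}\cap C_{2,b}$. So $|2h-E|$ is base-point-free. It follows that $\Lambda,\Theta,\Phi_i$ are nef, and
\begin{equation}\label{num}
\Lambda^2=3,\qquad \Theta^2=5,\qquad \Phi_i^2=0,\qquad \Lambda\Phi_i=2,\qquad \Theta\Phi_i=4.
\end{equation}

We claim that $K_X\Gamma\ge2$ for every irreducible curve $\Gamma\subset X$. Set $Z=\psi(\Gamma)$ and $\overline D=G+C_1+C_2+C_3\sim5h-3E$.

Suppose first that $Z$ is a curve $E_p$ or a component of $\overline D$. The reduced preimage of $Z$ is smooth, and $Z$ meets at least two of the $D_i$. So the stabilizer of a component of the preimage contains two distinct inertia groups, and the preimage is irreducible. If $Z=E_p$, then $\Gamma=\psi^*Z$ and $K_X\Gamma=2$. If $Z$ is $C_{i,1}$, $C_{i,b}$ or $G_i$, then $2\Gamma=\psi^*Z$, and $K_X\Gamma=(3h-E)Z$ is $2$, $3$ or $3$, respectively.

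For any other $Z$ we have $hZ>0$ and $\overline DZ\ge0$. Hence $3(2h-E)Z=hZ+\overline DZ>0$. So $\Lambda\Gamma$ and $\Theta\Gamma$ are positive integers, and their sum is $K_X\Gamma$. The claim is proved.

In particular $K_X$ is nef. Suppose that $2K_X$ is not very ample. By Lemma \ref{reider} and the claim, there is an effective divisor $\Gamma$ with $K_X\Gamma=2$ and $\Gamma^2=0$. By \eqref{num} and the Hodge index theorem, neither $\Lambda\Gamma$ nor $\Theta\Gamma$ is zero. Hence
\[
\Lambda\Gamma=\Theta\Gamma=1.
\]
The three nonnegative integers $\Phi_i\Gamma$ add up to $2$, so $\Phi_i\Gamma=0$ for some $i$. As $\Gamma^2=\Phi_i^2=0$, the Hodge index theorem shows that $\Gamma$ is numerically proportional to $\Phi_i$. But then \eqref{num} gives $\Theta\Gamma=2\Lambda\Gamma$, a contradiction.
\end{proof}

\section{The cohomology of the tangent bundle}

We now show that none of the four summands in Lemma \ref{bid}(iv) has a nonzero section. For the invariant summand, this comes from the rigidity of the branch configuration.

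\begin{prop}\label{van0}
$H^0(\Omega^1_Y(\log D)(K_Y))=0$.
\end{prop}

\begin{proof}
By Serre duality we must prove that $H^2(T_Y(-\log D))=0$. Set $B=G+N$. There is an exact sequence
\begin{equation}\label{logseq}
0\to T_Y(-\log D)\to T_Y(-\log B)\to\bigoplus_{i,t}\OO_{C_{i,t}}(C_{i,t})\to0.
\end{equation}

We first check that $H^2(T_Y(-\log B))=0$. The dual space is $H^0(\Omega^1_Y(\log B)(E-G))$. Let $W'$ be the minimal resolution of $W$. Restricting to $Y\setminus E=W'\setminus\Sigma$ and extending across $\Sigma$, we embed this space in $H^0(\Omega^1_{W'}(\log B))$. The six components of $B$ have a nondegenerate intersection matrix, so their classes in $H^1(\Omega^1_{W'})$ are linearly independent. Since $H^0(\Omega^1_{W'})=0$, the residue sequence gives $H^0(\Omega^1_{W'}(\log B))=0$.

By \eqref{logseq}, it remains to prove that
\[
o:H^1(T_Y(-\log B))\to\bigoplus_{i,t}H^1(\OO_{C_{i,t}}(C_{i,t}))
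\]
is surjective. By \eqref{classes}, the target has dimension $3\cdot3+3\cdot2=15$. Recall that $o$ sends a first order deformation of $(Y,B)$ to the obstructions to extending the curves $C_{i,t}$.

Let the constant $c$ in \eqref{cubic} vary, and let the seven points of $\Sigma$ move freely on the resulting cubic. The three nodes and the triangle $G$ persist. Blowing up the nodes and the points, we obtain a deformation of $(Y,B)$ over a smooth base of dimension $15$. The tangent space $V$ of this base consists of the vectors $(\dot c,(\dot p)_{p\in\Sigma})\in\C\oplus(\C^3)^7$ that satisfy the linearization of \eqref{cubic}, namely
\begin{equation}\label{lin}
\sum_{i=1}^3\Big(\frac{\lambda(p)}{2p_i}-1\Big)\dot p_i+\dot c=0\qquad\text{for all }p=(p_1,p_2,p_3)\in\Sigma.
\end{equation}
Let $\kappa:V\to H^1(T_Y(-\log B))$ be the Kodaira--Spencer map. It is enough to show that $o\circ\kappa$ is injective.

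Take a vector in its kernel, and let $\mathcal Y$ be the corresponding deformation over $\C[\epsilon]/(\epsilon^2)$. Each $C_{i,t}$ extends to a relative divisor on $\mathcal Y$. Adding the exceptional divisors over the points $p\in\Sigma$ with $p_i=t$, we get a deformation of the member $\{x_i=t\}$ of $|F_i|$.

Since $H^1(\OO_Y)=0$, the line bundle $\OO_Y(F_i)$ has only one extension to $\mathcal Y$. Its sections are generated by the two sections that define the function $x_i$. So the deformed member has an equation $x_i=t+\epsilon\,\theta_{i,t}$ with $\theta_{i,t}\in\C$. It contains the exceptional divisor over $p+\epsilon\dot p$ whenever $p_i=t$. Hence $\dot p_i=\theta_{i,p_i}$ for all $p$ and $i$. Now Lemma \ref{system} shows that the vector is zero.
\end{proof}

The other three summands are permuted by the cyclic symmetry, so we need to treat only one.

\begin{prop}\label{van1}
$H^0(\Omega^1_Y(\log D_1)(K_Y+L_1))=0$.
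\end{prop}

\begin{proof}
By Lemma \ref{build}(ii), we may view a section as a rational $1$-form
\[
\alpha\in H^0\big(\Omega^1_Y(\log D_1)(G_1+\ell_2+N_1+N_3)\big).
\]
On the smooth locus of $W$, the form $\alpha$ has at most logarithmic poles along $C_1$ and $G_2$, at most simple poles along $G_1$ and $\ell_2$, and no other poles. On $Y$ it has no pole along any $E_p$.

\smallskip
\noindent\underline{Step 1: residues along the conics.}
Let $p\in\Sigma$ lie on $C_{1,t}\subset W$. Near $p$ we can write
\begin{equation}\label{res}
\alpha=g\,\frac{dx}{x-t}+\beta,
\end{equation}
with $g$ and $\beta$ regular. The pull-back of $\alpha$ has residue $g(p)$ along $E_p$, so $g(p)=0$.

The residue of $\alpha$ along $C_{1,1}$ is a section of a line bundle of degree $(G_1+\ell_2)F_1=3$. It vanishes at four points, so it is zero. Thus $\alpha$ has no pole along $C_{1,1}$.

\smallskip
\noindent\underline{Step 2: coefficients of $\alpha$.}
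Let $f_z=\partial f/\partial z$. The $2$-form $\omega=(dx\wedge dy)/f_z$ has divisor $-G$ on $W$. Define rational functions $A_i$ by
\[
\alpha\wedge\frac{dx_i}{x_i}=A_i\,\omega.
\]
Logarithmic differentiation of \eqref{cubic} gives $\sum_i(\lambda-2x_i)\frac{dx_i}{x_i}=0$. Hence
\begin{equation}\label{rel}
(\lambda-2x)A_1+(\lambda-2y)A_2+(\lambda-2z)A_3=0.
\end{equation}
By Lemma \ref{conf}(ii), the form $dx_i/x_i$ has only logarithmic poles, along $\ell_i$, $G_{i+1}$ and $G_{i+2}$. The wedge product of two logarithmic forms has at most a simple pole. So on $W$ we get
\begin{equation}\label{poles}
\begin{aligned}
\dv(A_1)&\ge-\ell_1-\ell_2,\\
\dv(A_2)&\ge-C_{1,b}-2\ell_2-G_1,\\
\dv(A_3)&\ge-C_{1,b}-\ell_2-\ell_3-G_1+G_3,
\end{aligned}
\end{equation}
where an inequality is understood to hold if the function is zero.

Since $W$ is a normal hypersurface, a rational function with divisor $\ge-eG$ is a polynomial of degree at most $e$. Now $\dv(\lambda A_1)\ge\ell_3-G$, so $\lambda A_1$ is a linear polynomial vanishing on $\ell_3$. Therefore
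\begin{equation}\label{A1}
A_1=a_1+a_2\,\frac z\lambda,\qquad a_1,a_2\in\C.
\end{equation}
Next set $Q=(x-b)yA_2$. Since $\dv(x-b)=C_{1,b}-G_2-G_3$, we have $\dv(Q)\ge G_2-2G$. So $Q$ is a polynomial of degree at most $2$ whose quadratic part is divisible by $y$:
\[
Q\in U:=\langle1,\ x,\ y,\ z,\ xy,\ y^2,\ yz\rangle.
\]
Formula \eqref{res} shows that $Q=gf_z$ along $C_{1,b}$. By Step 1,
\begin{equation}\label{three}
Q(b,1,1)=Q(b,1,b)=Q(b,b,1)=0.
\end{equation}

\smallskip
\noindent\underline{Step 3: restriction to an auxiliary conic.}
Put $m=\lambda-2z$. The plane $m=0$ cuts on $W$ the line $\ell_3$ and the smooth conic
\[
R:\quad z=x+y-c,\qquad (x-2)(y-2)=4-2c.
\]
On $R$ we have
\[
xy=\lambda=2z,\quad \lambda-2x=2(y-c),\quad \lambda-2y=2(x-c),\quad x=\frac{2(y-c)}{y-2},\quad x-c=\frac{(2-c)y}{y-2}.
\]
By \eqref{A1}, $A_1$ is constant on $R$. Write its value as
\begin{equation}\label{a}
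a_1+\tfrac12a_2=(c-2)a.
\end{equation}
By \eqref{poles}, no $A_i$ has a pole along $R$. So \eqref{rel} restricts to $(y-c)A_1+(x-c)A_2=0$, that is, $yA_2=a(y-c)(y-2)$ on $R$. Multiplying by $x-b$, we find that $Q=a\,r(y)$ on $R$, where
\begin{equation}\label{r}
r(y)=(y-c)\big((2-b)y+2(b-c)\big).
\end{equation}
The functions $1,x,y,y^2$ are linearly independent on $R$. So the elements of $U$ that vanish on $R$ form a space of dimension at most $3$, which must be $\langle m,\ ym,\ xy-\lambda\rangle$. Hence there are constants $k_1,k_2,k_3$ with
\[
Q=a\,r(y)+k_1m+k_2\,ym+k_3(xy-\lambda).
\]

\smallskip
\noindent\underline{Step 4: restriction to $G_3$.}
The function $\tau=x/y$ is a coordinate on $G_3$, and $z/y$ and $z/\lambda$ vanish along $G_3$. By \eqref{poles}, $A_1$ and $A_2$ have no pole along $G_3$, while $A_3$ vanishes there. Dividing \eqref{rel} by $y$ and restricting, we get $(1-\tau)(A_1-A_2)=0$ on $G_3$. Computing $A_1$ from \eqref{A1}, and $A_2=Q/((x-b)y)$ from the quadratic part of $Q$, we obtain
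\[
a_1=k_2+k_3+\frac{k_2+(2-b)a}{\tau}.
\]
Therefore $k_2=(b-2)a$ and $a_1=k_2+k_3$. In particular
\[
Q=a\big(r(y)+(b-2)ym\big)+k_1m+k_3(xy-\lambda).
\]
By \eqref{three} and Lemma \ref{det}, we have $a=k_1=k_3=0$. Then $k_2=a_1=0$, and \eqref{a} gives $a_2=0$. Thus $A_1=A_2=0$, which means that $\alpha\wedge dx=\alpha\wedge dy=0$. Hence $\alpha=0$.
\end{proof}

Both theorems now follow.

\begin{proof}[Proof of Theorem \ref{explicit}]
Part (ii) is Proposition \ref{va}. By Lemma \ref{bid}(iv), Propositions \ref{van0} and \ref{van1} and the cyclic symmetry, we have $H^0(\Omega^1_{\widetilde X}(K_{\widetilde X}))=0$. Sections of $\Omega^1_X\otimes\Omega^2_X$ pull back injectively to $\widetilde X$, so $H^0(\Omega^1_X(K_X))=0$.

By Lemma \ref{inv}, $K_X^2=20=5\chi(\OO_X)$ and $p_g(X)=3+q(X)>0$. So Lemma \ref{red}(i) applies and gives (i) and (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
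Let $X$ be the surface of Theorem \ref{explicit} and let $H=2K_X$. Then $H^2=80$. By Kodaira vanishing and Riemann--Roch, $h^0(H)=K_X^2+\chi(\OO_X)=24$. So $H$ embeds $X$ in $\PP^{23}$, and $T_X(2)$ is Ulrich by Lemma \ref{red}(ii).
\end{proof}

\appendix
\section{Two numerical lemmas}

\begin{lemma}\label{system}
Let $\dot c$ and $\theta_{i,t}$, for $1\le i\le3$ and $t\in\{1,b\}$, be complex numbers. Suppose that \eqref{lin} holds with $\dot p_i=\theta_{i,p_i}$. Then all these numbers are zero.
\end{lemma}

\begin{proof}
Set $u_i=\theta_{i,1}$, $v_i=\theta_{i,b}$, $\sigma=u_1+u_2+u_3$ and $\gamma=\sqrt2\,\dot c$. Multiply \eqref{lin} by $\sqrt2$ and use \eqref{lam}. For $\{i,j,l\}=\{1,2,3\}$, the seven equations become
\[
\gamma=(1+\sqrt2)\sigma,\qquad v_i=u_j+u_l+\gamma,\qquad (1-\sqrt2)(v_i+v_j)+(3+\sqrt2)u_l+\gamma=0.
\]
The first two give $v_i+v_j=u_l+(3+2\sqrt2)\sigma$. Since $(1-\sqrt2)(3+2\sqrt2)=-(1+\sqrt2)$, the third reduces to $4u_l=0$. So every $u_l$ vanishes, and then so do $\gamma$ and the $v_i$.
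\end{proof}

\begin{lemma}\label{det}
Let $m=\lambda-2z$ and let $r(y)$ be as in \eqref{r}. No nontrivial linear combination of
\[
r(y)+(b-2)ym,\qquad m,\qquad xy-\lambda
\]
vanishes at all three points $(b,1,1)$, $(b,1,b)$, $(b,b,1)$.
\end{lemma}

\begin{proof}
We have $r(1)=2+\sqrt2$, $r(b)=-12-11\sqrt2$ and $(b-2)b=11+8\sqrt2$. By \eqref{lam}, the matrix of values, with one row for each point, is
\[
\begin{pmatrix}
6+2\sqrt2&\sqrt2&1+\sqrt2\\
-4-4\sqrt2&-2-\sqrt2&-1-\sqrt2\\
58+38\sqrt2&2+3\sqrt2&13+9\sqrt2
\end{pmatrix}.
\]
Add the first row to the second, and subtract $5+4\sqrt2$ times the first row from the third. The last two rows become $(2-2\sqrt2,\,-2,\,0)$ and $(12+4\sqrt2,\,-6-2\sqrt2,\,0)$. The determinant is therefore $52+36\sqrt2\ne0$.
\end{proof}

\end{document}
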